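\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{I_d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\title[An accelerated Gibbs sampler]
      {An accelerated Gibbs sampler: entropy contraction\\
       at the rate of accelerated coordinate descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a sampler for a log-concave target \(e^{-U}\) on \(\R^d\) that changes one coordinate at a time, has no discretization bias, and converges at the rate of accelerated coordinate descent. Let \(U\) be \(m\)-strongly convex with \(\partial_i^2U\le m\kappa_i\), and let \(\bar\kappa\) be the average of the \(\kappa_i\). Each epoch of the sampler multiplies the relative entropy of every initial law by at most \(12/13\). From a Gaussian cold start, relative entropy \(\delta\) is reached after \(O(\sum_i\sqrt{\kappa_i}\,\log(1/\delta))+\widetilde O(d\sqrt{\bar\kappa})\) coordinate updates in expectation. The Gibbs sampler can require order \(d\max_i\kappa_i\) updates. For factor models and dense generalized linear models, an update costs about a \(1/d\) fraction of a gradient, so sampling matches the running time of accelerated optimization up to logarithmic factors. We also prove a nearly matching lower bound for stationary samplers that move one coordinate at a time.
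\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:setting}
We show that Nesterov's acceleration of coordinate descent has an exact counterpart in log-concave sampling. If \(U\) is \(m\)-strongly convex and \(\partial_i^2U\le m\kappa_i\), accelerated coordinate descent gains a constant factor in accuracy every \(O(\sum_i\sqrt{\kappa_i})\) coordinate updates~\cite{AQRY,NesterovStich}. The Gibbs sampler converges at the unaccelerated rate, with order \(d\max_i\kappa_i\) updates per constant factor~\cite{Amit,ALZ}.

Our starting point is the work of Lu and Luo~\cite{LuLuoEntropy}. They use entropy hypocoercivity to show that the bouncy particle sampler (BPS) needs \(\widetilde O(d\sqrt\kappa)\) full gradients from a cold start, where \(\kappa\) is the global condition number. We introduce a piecewise deterministic process in which the position jumps and the velocity is continuous. It needs \(\widetilde O(d\sqrt{\bar\kappa})\) single-coordinate updates, where \(\bar\kappa\le\kappa\). In the models where coordinate methods are commonly used, each update is about \(d\) times cheaper than a gradient.

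Let \(U\in C^2(\R^d)\) be convex, and let \(\pi_x\propto e^{-U}\) be a probability measure. Our standing assumptions are
\begin{equation}\label{eq:assumption}
 \partial_i^2U\le L_i\quad(1\le i\le d),\qquad
 \Ent_{\pi_x}(f^2)\le\frac2m\int|\nabla f|^2\dd\pi_x\quad\text{for all smooth }f,
\end{equation}
with \(0<m\le\min_iL_i\). The logarithmic Sobolev inequality holds if \(U\) is \(m\)-strongly convex. Put
\[
 \kappa_i=\frac{L_i}m,\qquad \bar\kappa=\frac1d\sum_i\kappa_i,\qquad \kappa_*=\max_i\kappa_i.
\]
With the smallest admissible \(L_i\), the number \(\kappa=\sup\|\nabla^2U\|/m\) satisfies \(\bar\kappa\le\kappa_*\le\kappa\le d\bar\kappa\). The letters \(c,C\) denote universal constants.

We add an anchor \(y\in\R^d\) and a velocity \(v\in\R^d\), and define
\[
 W(x,y)=U(x)+\frac12\sum_iL_i(x_i-y_i)^2,\qquad
 \pi(\dd x\dd y\dd v)\propto e^{-W(x,y)-|v|^2/2}\dd x\dd y\dd v.
\]
The \(x\)-marginal of \(\pi\) is \(\pi_x\). We write \(\partial_iW\) for the derivative in \(x_i\), and \(s_\pm=\max\{\pm s,0\}\). Between events, the process \(Z_t=(X_t,Y_t,V_t)\) follows the explicit flow
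\begin{equation}\label{eq:flow}
 \dot x=0,\qquad\dot y=v,\qquad\dot v=-\nabla U(x).
\end{equation}
Each coordinate \(i\) has two kinds of events, and both change only \(x_i\).
\begin{enumerate}[label=(\roman*)]
\item A \emph{slide} occurs at rate \((v_i\partial_iW)_-\). It redraws \(x_i\) from the density proportional to \((v_i\partial_iW)_+e^{-W}\). Thus \(x_i\) crosses its conditional mode in the direction of \(v_i\).
\item A \emph{Gibbs update} occurs at rate \(\lambda_i=\sqrt{L_i}\,(1+|v_i|)\). It redraws \(x_i\) from the density proportional to \(e^{-W}\).
\end{enumerate}
An \emph{epoch} started at \(x\) draws independent \(y_i\sim N(x_i,L_i^{-1})\), \(v\sim N(0,\Id)\), and an exponential time \(\tau\) of rate \(\gamma=\sqrt m\). It runs the process from \((x,y,v)\) and returns \(X_\tau\). We call the resulting Markov kernel \(K\) the \emph{accelerated Gibbs sampler}.

\begin{theorem}[Entropy contraction]\label{thm:master}
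Assume~\eqref{eq:assumption}. Then \(\pi_xK=\pi_x\), and every law \(\rho\) of finite relative entropy satisfies
\[
 \KL(\rho K\|\pi_x)\le\frac{12}{13}\KL(\rho\|\pi_x).
\]
\end{theorem}

The estimate needs no density bound and has no additive remainder. For BPS and the Zigzag sampler, such a uniform contraction fails even for a Gaussian target~\cite{MonmarcheWang}.

A \emph{line evaluation} returns \(U\) and \(\partial_iU\) at a point that differs from the current \(x\) only in coordinate \(i\). Both kinds of events can be carried out exactly by line evaluations. Let \(Q(k)\) be the expected total number of events and line evaluations in the first \(k\) epochs.

\begin{theorem}[Expected number of coordinate updates]\label{thm:cost}
Assume~\eqref{eq:assumption}, and let the initial law have relative entropy \(H_0<\infty\). Then
\begin{equation}\label{eq:cost}
 Q(k)\le C\Bigl(k\sum_i\sqrt{\kappa_i}+\sqrt{d\bar\kappa H_0}+H_0\Bigr).
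\end{equation}
\end{theorem}

\begin{corollary}[Gaussian cold start]\label{cor:cold}
Assume in addition that \(U\) is \(m\)-strongly convex. Let \(U(x_0)\le\min U+d\), let \(\rho_0=N(x_0,\operatorname{diag}(L_i^{-1}))\), and put \(\ell=\log(e\bar\kappa)\). For \(0<\delta\le1/2\) and \(k=\lceil13\log(d\ell/\delta)\rceil\), we have \(\KL(\rho_0K^k\|\pi_x)\le\delta\) and
\begin{equation}\label{eq:cold}
 Q(k)\le C\Bigl(\sum_i\sqrt{\kappa_i}\Bigr)\log\frac{d\ell}\delta+Cd\sqrt{\bar\kappa\ell}.
\end{equation}
\end{corollary}

The coefficient of \(\log(1/\delta)\) is the optimization rate of~\cite{AQRY,NesterovStich}. The whole bound is \(\widetilde O(d\sqrt{\bar\kappa})\), which is the optimization rate of Lee and Sidford~\cite{LeeSidford}. Here \(\widetilde O\) hides powers of \(\log(d\kappa_*/\delta)\). Any of these optimization methods also supplies \(x_0\).

The flow~\eqref{eq:flow} involves the full gradient, but only at a sequence of points that differ in one coordinate. The next result turns~\eqref{eq:cold} into a running time for the two standard settings of coordinate descent. We charge unit cost for real arithmetic, elementary functions, roots of polynomials of bounded degree, and standard random variables.

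\begin{corollary}[Running time]\label{cor:time}
In the setting of Corollary~\ref{cor:cold}, a sample within total variation \(\delta\) of \(\pi_x\) can be drawn in the following expected times.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose \(U\) is a sum of terms, not necessarily convex, that each involve \(O(1)\) coordinates and can be evaluated with their gradients in constant time. If each coordinate occurs in at most \(\Delta\) terms, the time is \(\widetilde O(\Delta d\sqrt{\bar\kappa})\).
\item Suppose \(U(x)=F(Ax,x)\), where \(A\in\R^{n\times d}\) and \(F,\nabla F\) can be evaluated in time \(O(n+d)\). Then the time is \(\widetilde O((n+d)d\sqrt{\kappa_*})\).
\end{enumerate}
\end{corollary}

For regular models in (a), and dense \(A\) with \(n\ge d\) in (b), these are the costs of \(\widetilde O(\sqrt{\bar\kappa})\) and \(\widetilde O(\sqrt{\kappa_*})\) gradient evaluations. Case (a) includes lattice fields and dense pair interactions. Case (b) includes logistic regression with a Gaussian prior, where \(\kappa_*\) involves the largest column norm of \(A\) in place of its operator norm.

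The sum \(\sum_i\sqrt{\kappa_i}\) is close to the best possible for coordinate samplers.

\begin{proposition}[Lower bound]\label{prop:lower}
Let \(d\ge2\) and \(L_1\ge\dots\ge L_d\ge m\). There is an \(m\)-strongly convex quadratic \(U\) satisfying~\eqref{eq:assumption} with the following property. Let \(X^0,\dots,X^N\) each have law \(\pi_x\), with consecutive points differing in at most one coordinate. If the law of \((X^0,X^N)\) is within total variation \(1/2\) of \(\pi_x\otimes\pi_x\), then
\[
 N\sqrt{\log(dN)}\ge c\sum_{i\ge2}\sqrt{\kappa_i}.
\]
\end{proposition}

No Markov property is assumed, so this covers lifted and nonreversible chains with arbitrary auxiliary variables.

Our upper bounds have two limitations. They do not apply to a black-box oracle that reveals one partial derivative per query, since the velocity must be maintained. Also, when the \(\kappa_i\) are very unequal, the start-up term in~\eqref{eq:cold} can exceed \(\sum_i\sqrt{\kappa_i}\).

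The proof uses the Wasserstein entropy current of Lu~\cite{LuUnderdamped}, as does~\cite{LuLuoEntropy}. We build the current from the anchor \(y\), so that jumps of \(x\) do not affect it. We evaluate it only at the law of \(Z_\tau\), so that no transport map is differentiated in time. The difficulty is that the anchor feels the force \(-\nabla U(x)\), while its equilibrium potential is a smoothed version of \(U\). Lemma~\ref{lem:force} shows that the conditional mean of \(\nabla U(x)\) is an approximate subgradient of that potential. The error is twice a sum of one-coordinate entropies and does not grow with the transport distance. The Gibbs updates dissipate this sum.

\subsection{Related works}
Ascolani, Lavenant, and Zanella~\cite{ALZ} proved that the random-scan Gibbs sampler contracts relative entropy by a factor of at most \(1-1/(d\kappa_*)\) per update. Our proof of Lemma~\ref{lem:force} adapts their use of triangular transport maps. For Gaussian targets, Gibbs sampling can be accelerated by overrelaxation~\cite{Adler} or by polynomial iterations~\cite{FoxParker}. Slides resemble Neal's overrelaxed slice updates~\cite{Neal}, and their rates are those of the Zigzag process~\cite{BFR} with position and velocity exchanged. The combination of a flow with Poisson coordinate steps resembles continuized acceleration~\cite{Even}. Among kinetic coordinate methods, the scheme of~\cite{DLLW} has polynomial cost in the inverse accuracy, and the Zigzag bound of~\cite{LuLuoThinning} is \(\widetilde O(\kappa d^{5/4})\) partial derivatives from a warm start; see also~\cite{LuLuoRenyi}. We know of no earlier sampler for non-Gaussian targets that attains the accelerated coordinate rate.

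In the gradient-query model, the bound \(\widetilde O(\sqrt\kappa\,d^{1/4})\) is known from a warm start~\cite{ProxBPS,Reflected}. These works use the auxiliary variable of the proximal sampler~\cite{LST}, as we do. Other high-accuracy bounds include \(\widetilde O(\kappa^{2/3}d^{1/3})\)~\cite{Exact} and, from a cold start, \(\widetilde O(\kappa^{7/6}d^{1/6}+\sqrt\kappa\,d^{1/4})\)~\cite{Picard}. At bounded condition number, \(d^{o(1)}\) queries suffice~\cite{OpenAI}, while \(e^{\Omega(\log^{1/3}d)}\) are necessary~\cite{ZhouSuzuki}. Hence no general gradient-query algorithm has the polylogarithmic overhead of Corollary~\ref{cor:time}.

Exponential epochs come from randomized Hamiltonian Monte Carlo~\cite{BouRabee}. Its accelerated entropy decay was proved in~\cite{MonmarcheWang}; see also~\cite{Mitra}. Those results concern the exact Hamiltonian flow, which cannot in general be simulated.

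\subsection*{Organization}
Section~\ref{sec:prelim} records the balance identities and defines the current. Section~\ref{sec:current} proves the force estimate and the current inequality. Section~\ref{sec:closure} derives the main results. Appendix~\ref{sec:technical} constructs the process and justifies the entropy and transport computations.

\subsection*{AI Usage} The results and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

Convexity gives \(0\preceq\nabla^2U\preceq(\sum_iL_i)\Id\), so \(\nabla U\) is Lipschitz. By~\eqref{eq:assumption}, \(\pi\) has Gaussian tails. Laws of finite relative entropy therefore have finite second moments.

Write \(z=(x,y,v)\), and let \(\Phi_t\) be the flow~\eqref{eq:flow}. It preserves Lebesgue measure. Let \(\mathcal J(z,\dd z')\) be the jump kernel of the process, including its rates. Define
\[
 \alpha=\sum_i\bigl[\lambda_i+(v_i\partial_iW)_-\bigr],\qquad
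 \alpha^*=\sum_i\bigl[\lambda_i+(v_i\partial_iW)_+\bigr],
\]
so that \(\alpha(z)\) is the total mass of \(\mathcal J(z,\cdot)\). Identifying \(\pi\) with its density, we have
\begin{equation}\label{eq:balance}
 \pi\mathcal J=\alpha^*\pi,\qquad
 \frac{\dd}{\dd t}\log\pi(\Phi_tz)=(\alpha^*-\alpha)(\Phi_tz).
\end{equation}
For the first identity, note that \(\lambda_i\) does not depend on \(x_i\), so Gibbs updates preserve \(\lambda_i\pi\). The functions \((v_i\partial_iW)_\pm e^{-W}\) have equal integrals in \(x_i\), so slides carry \((v_i\partial_iW)_-\pi\) to \((v_i\partial_iW)_+\pi\). For the second identity, the derivative equals \(v\cdot\nabla U-v\cdot\nabla_yW=\sum_iv_i\partial_iW\). Lemma~\ref{lem:construction} deduces from~\eqref{eq:balance} that the process does not explode.

Fix a law \(\rho\) with \(H=\KL(\rho\|\pi_x)<\infty\), and consider one epoch started from \(\rho\). The law of \(Z_0\) has relative entropy \(H\) with respect to \(\pi\). Let \(\mu\) be the law of \(Z_\tau\). Since \(\tau\) is exponential and independent of the process,
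\begin{equation}\label{eq:occupation}
 \E\int_0^\tau h(Z_t)\dd t=\frac1\gamma\int h\dd\mu
\end{equation}
whenever \(h\) is nonnegative or \(\mu\)-integrable. The chain rule gives
\[
 \KL(\mu\|\pi)=\Ent_y+\Ent_{x\mid y}+\Ent_v.
\]
The three terms are the relative entropy of the \(y\)-marginal, the mean relative entropy of \(x\) given \(y\), and the mean relative entropy of \(v\) given \((x,y)\). Let \(h_i(x_{-i},y,v)\) be the relative entropy of \(x_i\) given all other variables, and put
\[
 \cD=\sum_i\int h_i\dd\mu.
\]

The \(y\)-marginal of \(\pi\) is \(\pi_y\propto e^{-\Psi}\), where
\[
 \Psi(y)=-\log\int e^{-W(x,y)}\dd x.
\]
The function \(\Psi\) is bounded below and grows at most quadratically. Let \(T\) be the Brenier map~\cite{Brenier} from \(\mu_y\) to \(\pi_y\). The current is
\[
 \cC=\int v\cdot\xi(y)\dd\mu,\qquad\xi(y)=y-T(y).
\]
We have \(\pi_y=\pi_x*N(0,\operatorname{diag}(L_i^{-1}))\), and inverse logarithmic Sobolev constants are subadditive under convolution. Thus \(\pi_y\) satisfies that inequality with constant \(m/2\). Talagrand's inequality~\cite{OttoVillani} gives \(\int|\xi|^2\dd\mu_y\le4\Ent_y/m\). Its Gaussian case gives \(\int|\E_\mu[v\mid x,y]|^2\dd\mu\le2\Ent_v\). Consequently,
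\begin{equation}\label{eq:current-size}
 \gamma|\cC|\le\sqrt{8\Ent_y\Ent_v}\le\frac12\Ent_y+4\Ent_v.
\end{equation}

\section{Entropy and current inequalities}\label{sec:current}
Entropy contraction follows from two inequalities for the single law \(\mu\).

\begin{proposition}[Inequalities for one epoch]\label{prop:main}
With the notation of Section~\ref{sec:prelim},
\begin{align}
 \KL(\mu\|\pi)+\frac1\gamma\sum_i\int\lambda_ih_i\dd\mu&\le H,\label{eq:dissipation}\\
 \Ent_y+\Ent_{x\mid y}+\gamma\cC&\le2\Ent_v+2\cD.\label{eq:current}
\end{align}
\end{proposition}

Inequality~\eqref{eq:dissipation} is a consequence of~\eqref{eq:balance} and is proved in Lemma~\ref{lem:construction}. The main work is the force estimate of Subsection~\ref{subsec:force}, from which Subsection~\ref{subsec:current} derives~\eqref{eq:current}.

\subsection{Control of the force}\label{subsec:force}
Let \(p_y=e^{\Psi(y)-W(\cdot,y)}\) be the conditional density of \(x\) under \(\pi\). For a law \(q\) on \(\R^d\) with \(\KL(q\|p_y)<\infty\), define
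\[
 D_i(q,y)=\KL(q\|p_y)-\KL\bigl(q_{-i}\|(p_y)_{-i}\bigr),
\]
where the subscript \(-i\) denotes the marginal of \(x_{-i}\). This is the mean relative entropy of \(x_i\) given \(x_{-i}\).

\begin{lemma}[The mean gradient is an approximate subgradient]\label{lem:force}
For all \(y,\xi\in\R^d\) and every \(q\) with \(\KL(q\|p_y)<\infty\),
\begin{equation}\label{eq:force}
 \xi\cdot\int\nabla U\dd q\ge\Psi(y)-\Psi(y-\xi)+\KL(q\|p_y)-2\sum_iD_i(q,y).
\end{equation}
\end{lemma}

\begin{proof}
Write \(G(x)=\frac12\sum_iL_i(x_i-y_i)^2\), and consider the probability density
\[
 q^*(x)=p_{y-\xi}(x-\xi)=\exp\bigl[\Psi(y-\xi)-U(x-\xi)-G(x)\bigr].
\]
Let \(S\) be the increasing triangular (Knothe--Rosenblatt) map from \(q\) to \(q^*\). For fixed \(x_{<i}\), its component \(S_i\) is the conditional distribution function of \(x_i\) under \(q\), composed with a conditional quantile function of \(q^*\). Since \(q^*\) has positive continuous conditional densities, \(S_i\) is locally absolutely continuous on the interval where that distribution function lies in \((0,1)\). Almost surely under \(q\),
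\begin{equation}\label{eq:knothe}
 \partial_iS_i=\frac{q(x_i\mid x_{<i})}{q^*(S_i\mid S_{<i})},\qquad
 \sum_i\log\partial_iS_i=\log q(x)-\log q^*(S(x)).
\end{equation}
All marginals of \(q\) and \(q^*\) have finite second moments and finite differential entropy. Hence \(\log\partial_iS_i\in L^1(q)\), and the displacement \(\eta=S(x)-x\) belongs to \(L^2(q)\).

We first move one coordinate halfway. Let \(q^i\) be the image of \(q\) under \(x\mapsto x+\frac12\eta_ie_i\). For fixed \(x_{-i}\), this map is strictly increasing in \(x_i\), with derivative \((1+\partial_iS_i)/2\). It preserves the marginal of \(x_{-i}\). Data processing and the one-dimensional change of variables give
\begin{align*}
 -D_i(q,y)&\le\KL(q^i\|p_y)-\KL(q\|p_y)\\
 &=\int\Bigl[W\bigl(x+\tfrac12\eta_ie_i,y\bigr)-W(x,y)-\log\frac{1+\partial_iS_i}2\Bigr]\dd q.
\end{align*}
Since \(\partial_i^2W\le2L_i\),
\begin{align*}
 2\bigl[W(x+\tfrac12\eta_ie_i,y)-W(x,y)\bigr]
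 &\le\eta_i\partial_iW+\frac{L_i}2\eta_i^2\\
 &=\eta_i\partial_iU+\frac{L_i}2\bigl[(S_i-y_i)^2-(x_i-y_i)^2\bigr].
\end{align*}
Also, \(2\log\frac{1+s}2\ge\log s\) for \(s>0\). Summing over \(i\) and using~\eqref{eq:knothe}, we obtain
\[
 -2\sum_iD_i(q,y)\le\int\bigl[\eta\cdot\nabla U+G(S)-G(x)-\log q(x)+\log q^*(S)\bigr]\dd q.
\]
Substitute the formula for \(q^*\) and the identity \(\log q=\log(q/p_y)+\Psi(y)-U-G\). The terms involving \(G\) cancel, and the right side becomes
\[
 \int\bigl[\eta\cdot\nabla U(x)+U(x)-U(x+\eta-\xi)\bigr]\dd q+\Psi(y-\xi)-\Psi(y)-\KL(q\|p_y).
\]
By convexity of \(U\), the integrand is at most \(\xi\cdot\nabla U(x)\). This proves~\eqref{eq:force}.
\end{proof}

For \(\xi=0\), the lemma reduces to the approximate tensorization of entropy in~\cite{ALZ}, applied to \(p_y\).

\subsection{The current inequality}\label{subsec:current}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
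Lemma~\ref{lem:construction} gives~\eqref{eq:dissipation}. In particular, \(\mu\) has finite relative entropy. Let \(J=DT\) be the Alexandrov derivative of the Brenier map. By the Monge--Amp\`ere equation~\cite[Theorem 4.4]{McCann}, \(J\) is positive definite \(\mu_y\)-almost everywhere, and
\begin{equation}\label{eq:MA}
 \log\frac{\dd\mu_y}{\dd\pi_y}=\Psi(y)-\Psi(T(y))+\log\det J.
\end{equation}
The left side and both terms involving \(\Psi\) are \(\mu_y\)-integrable, so \(\log\det J\) is integrable too.

The function \(v\cdot\xi(y)\) is unchanged by events and has mean zero at time \(0\). We differentiate it along the flow and apply~\eqref{eq:occupation}. As justified in Lemma~\ref{lem:transport}, this gives
\begin{equation}\label{eq:virial}
 \gamma\cC\le\int v\cdot(\Id-J)v\dd\mu-\int\xi(y)\cdot\nabla U(x)\dd\mu.
\end{equation}
The standard Gaussian mean of \(e^{v\cdot(\Id-J)v/2}\) is \((\det J)^{-1/2}\). Entropy duality for the law of \(v\) given \((x,y)\) therefore yields
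\begin{equation}\label{eq:stress}
 \int v\cdot(\Id-J)v\dd\mu\le2\Ent_v-\int\log\det J\dd\mu_y.
\end{equation}

For the last term of~\eqref{eq:virial}, apply Lemma~\ref{lem:force} at each \(y\), with \(\xi=\xi(y)\) and with \(q=q_y\) the law of \(x\) given \(y\) under \(\mu\). The conditional law of \(x_i\) under \(\pi\) does not depend on \(v\). Convexity of relative entropy thus gives \(\int D_i(q_y,y)\dd\mu_y\le\int h_i\dd\mu\), and so
\begin{equation}\label{eq:force-integrated}
 \int\xi\cdot\nabla U\dd\mu\ge\int\bigl[\Psi(y)-\Psi(T(y))\bigr]\dd\mu_y+\Ent_{x\mid y}-2\cD.
\end{equation}
Insert~\eqref{eq:stress} and~\eqref{eq:force-integrated} into~\eqref{eq:virial}. By~\eqref{eq:MA}, the two remaining integrals contribute \(-\Ent_y\), which proves~\eqref{eq:current}.
\end{proof}

\section{Entropy contraction and complexity}\label{sec:closure}
We first deduce the contraction, then count events, and then describe the two implementations. The lower bound is proved last.

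\begin{proof}[Proof of Theorem~\ref{thm:master}]
Put \(E=\Ent_y+\Ent_{x\mid y}\). Since \(\lambda_i\ge\gamma\), inequality~\eqref{eq:dissipation} gives \(\Ent_v+\cD\le H-E\). By~\eqref{eq:current} and~\eqref{eq:current-size},
\[
 E\le\frac12E+6\Ent_v+2\cD.
\]
Hence \(E\le12(H-E)\), that is, \(E\le12H/13\). The law \(\rho K\) is the \(x\)-marginal of \(\mu\), so \(\KL(\rho K\|\pi_x)\le E\). The case \(H=0\) gives invariance.
\end{proof}

From now on, let \(a_i=\partial_iW/\sqrt{L_i}\).

\begin{lemma}[Exact one-dimensional updates]\label{lem:line}
A slide or Gibbs update of coordinate \(i\) can be sampled exactly with at most \(C\log(2+|a_i|)\) line evaluations in expectation.
\end{lemma}
\begin{proof}
The function \(w(t)=W(x+te_i/\sqrt{L_i},y)\) satisfies \(1\le w''\le2\) and \(w'(0)=a_i\). Each step \(t\mapsto t-w'(t)/2\) at least halves \(|w'|\). After \(C\log(2+|a_i|)\) steps we reach \(t_0\) with \(|w'(t_0)|\le1\). Then \(u(s)=w(t_0+s)-w(t_0)\) satisfies
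\[
 \frac{s^2}2-|s|\le u(s)\le s^2+|s|,\qquad|u'(s)|\le1+2|s|.
\]
The required unnormalized densities are \(e^{-u}\) and \((u')_\pm e^{-u}\). Each is at most \(Ce^{-s^2/4}\). The first has mass at least \(c\), and the other two have mass \(e^{-\min u}\ge1\). Rejection sampling from \(N(0,2)\) therefore accepts with probability at least \(c\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Consider an epoch with initial relative entropy \(H\). The event rate of coordinate \(i\) is at most \(\lambda_i(1+|a_i|)\). By Lemma~\ref{lem:line} and~\eqref{eq:occupation}, the expected cost of the epoch is at most
\begin{equation}\label{eq:epoch-cost}
 \frac C\gamma\sum_i\int\lambda_i(1+a_i^2)\dd\mu.
\end{equation}
Let \(\Pi_i\) denote averaging over \(x_i\) under its conditional law for \(\pi\). Since
\[
 W(x-te_i/\sqrt{L_i},y)\le W(x,y)-ta_i+t^2,
\]
we have \(\Pi_ie^{ta_i}\le e^{t^2}\). Averaging over \(t\sim N(0,1/4)\) gives \(\Pi_ie^{a_i^2/8}\le\sqrt2\). By entropy duality,
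\begin{equation}\label{eq:slope}
 \E_\mu[a_i^2\mid x_{-i},y,v]\le3+8h_i.
\end{equation}
The rate \(\lambda_i\) does not depend on \(x_i\). Thus~\eqref{eq:slope} and~\eqref{eq:dissipation} bound~\eqref{eq:epoch-cost} by
\[
 C\sum_i\sqrt{\kappa_i}\int(1+|v_i|)\dd\mu+CH.
\]
The function \(\sum_i\sqrt{\kappa_i}|v_i|\) is \(\sqrt{d\bar\kappa}\)-Lipschitz. The \(v\)-marginal of \(\mu\) has relative entropy at most \(H\), so it is within Wasserstein distance \(\sqrt{2H}\) of \(N(0,\Id)\). The cost of the epoch is therefore at most
\[
 C\Bigl(\sum_i\sqrt{\kappa_i}+\sqrt{d\bar\kappa H}+H\Bigr).
\]
After \(j\) epochs, \(H\le(12/13)^jH_0\). Summing over \(0\le j<k\) proves~\eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cold}]
Add the independent centered Gaussian increments to \(x_0\) one coordinate at a time. Each raises the mean of \(U\) by at most \(1/2\), so \(\int U\dd\rho_0\le U(x_0)+d/2\). Strong convexity gives \(\int e^{-U}\dd x\le e^{-\min U}(2\pi/m)^{d/2}\). Subtracting the differential entropy of \(\rho_0\), we get
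\[
 H_0\le U(x_0)-\min U+\frac12\sum_i\log\kappa_i\le d\ell.
\]
Since \(\log(13/12)\ge1/13\), Theorem~\ref{thm:master} gives the entropy guarantee. Theorem~\ref{thm:cost} and \(\ell\le\bar\kappa\) give~\eqref{eq:cold}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
By Pinsker's inequality, it suffices to implement the chain of Corollary~\ref{cor:cold} with entropy tolerance \(c\delta^2\).

\emph{Case \textup{(a)}.} For each \(j\), store \(x_j\), \(\partial_jU(x)\), and the values of \(y_j,v_j\) when they were last touched. While \(x_j\) and \(\partial_jU(x)\) stay fixed, \(v_j\) is affine and \(y_j\) is quadratic in time. The event rate of coordinate \(j\) is then piecewise cubic with boundedly many pieces, so its next event time can be drawn in constant time. Keep these times in a heap.

An event changes \(O(\Delta)\) partial derivatives. Updating those coordinates and redrawing their event times costs \(O(\Delta\log(2d))\). A line evaluation costs \(O(\Delta)\), and starting an epoch costs \(O(\Delta d)\). The claim follows from~\eqref{eq:cold}.

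\emph{Case \textup{(b)}.} Replace every \(L_i\) by \(L_*=m\kappa_*\). Maintain \(x\) and \(Ax\). The vectors \(\nabla U(x)\), \(v\), \(y\), and \(a=(a_i)\) can all be stored in the form \(A^{\mathsf T}p+p'\), with \(p\in\R^n\) and \(p'\in\R^d\). Between events, their coefficients are polynomials in time of degree at most two. Advancing the flow, reading one entry, changing one coordinate of \(x\), and making a line evaluation each cost \(O(n+d)\).

It remains to generate events without reading all entries. For a set \(I\) of indices, put \(M_I=|v_I|^2+|a_I|^2\). The event rate of coordinate \(i\) is at most \(\sqrt{L_*}(2+M_{\{i\}})\). Take a binary tree of index sets with depth at most \(b=\lceil\log_2(2d)\rceil\). At each node \(I\), draw a matrix \(\Gamma_I\in\R^{s\times I}\) with independent \(N(0,1/s)\) entries, and precompute its product with the corresponding rows of \(A^{\mathsf T}\). This takes time \(O(sbnd)\). Afterwards,
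\[
 \widehat M_I=|\Gamma_Iv_I|^2+|\Gamma_Ia_I|^2
\]
is a quartic polynomial in time that can be computed at cost \(O(s(n+d))\).

Call an interval between events \emph{good} if \(|\widehat M_I-M_I|\le M_I/(8b)\) throughout it, for every node \(I\). Propose a uniform index at rate \(2d\sqrt{L_*}\). In addition, at rate \(4\sqrt{L_*}\widehat M_{\{1,\dots,d\}}\), propose an index by descending the tree, choosing each child with probability proportional to \(\widehat M\). The total proposal rate of an index is computable along its branch. On a good interval it is at least \(\sqrt{L_*}(2+M_{\{i\}})\), so thinning produces the exact events. By~\eqref{eq:occupation},~\eqref{eq:slope}, and~\eqref{eq:dissipation}, the expected number of proposals on the good intervals of an exactly simulated epoch is at most
\[
 C\sqrt{\kappa_*}\int(d+|v|^2+|a|^2)\dd\mu\le C\sqrt{\kappa_*}\,(d+H).
\]

To control the other intervals, consider an idealized simulation that uses exact rates on them. Conditionally on the matrices \(\Gamma_I\), it has the law of the true process. Its path is therefore independent of these matrices. On each interval, \(v_I\) and \(a_I\) stay in a subspace of dimension at most five. For \(s\ge Cb^2\), the singular-value bound for Gaussian matrices~\cite[Theorem 4.6.1]{Vershynin} shows that a given interval fails to be good with probability at most \(Cde^{-cs/b^2}\). By Theorem~\ref{thm:cost} and a union bound, a polylogarithmic \(s\) makes all intervals good with probability at least \(1-\delta/4\).

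The actual simulation agrees with the idealized one until the first interval that is not good. Its expected running time up to then is at most \(B=\widetilde O((n+d)d\sqrt{\kappa_*})\). Abort it after time \(4B/\delta\). Its expected running time is then at most \(2B\), and its output differs from the exact output with probability at most \(\delta/2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take
\[
 U(x)=\frac m2|x|^2+\sum_{i\text{ even}}\frac{L_i-m}2(x_{i-1}-x_i)^2,
\]
and put \(r=2\sqrt{\log(20dN)}\). Under \(\pi_x\), each \(\partial_iU\) is a centered Gaussian of variance at most \(L_i\). With probability at least \(0.9\), we therefore have \(|\partial_iU(X^j)|\le r\sqrt{L_i}\) for all \(i,j\). For even \(i\), \(\partial_i^2U=L_i\), so on this event every move of coordinate \(i\) has length at most \(2r/\sqrt{L_i}\). Hence
\[
 2rN\ge\sum_{i\text{ even}}\sqrt{L_i}\,|X_i^N-X_i^0|.
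\]
Under \(\pi_x\otimes\pi_x\), each difference is Gaussian with variance at least \(1/m\). Its absolute value is below \(1/(20\sqrt m)\) with probability at most \(0.04\). By Markov's inequality, the right side is then at least \(\frac1{40}\sum_{i\text{ even}}\sqrt{\kappa_i}\) with probability at least \(0.9\). Under the law of \((X^0,X^N)\), this probability is at least \(0.4\), so the two events intersect. Finally, \(\sum_{i\text{ even}}\sqrt{\kappa_i}\ge\frac12\sum_{i\ge2}\sqrt{\kappa_i}\).
\end{proof}

\appendix
\section{Construction of the process and approximation}\label{sec:technical}
We prove the two facts used in Proposition~\ref{prop:main} that require approximation. Neither needs any smoothness of the law \(\mu\).

\begin{lemma}[Nonexplosion and entropy dissipation]\label{lem:construction}
The process does not explode from \(\pi\)-almost every initial state. If \(Z_0\) has law \(g_0\pi\) with relative entropy \(H<\infty\), then the law \(\mu\) of \(Z_\tau\) satisfies~\eqref{eq:dissipation}.
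\end{lemma}

\begin{proof}
\emph{Construction.} Define \(\mathcal J^*f\) by \((f\pi)\mathcal J=(\mathcal J^*f)\pi\). By~\eqref{eq:balance}, \(\mathcal J^*1=\alpha^*\). Let \(f_n\pi\) be the law of \(Z_\tau\) restricted to the event that fewer than \(n\) jumps precede \(\tau\), so that \(f_0=0\). The expected counting measure of the states reached by the first \(n\) jumps before \(\tau\) is \(\gamma^{-1}(f_n\pi)\mathcal J\). Decompose a path at its last jump. Volume preservation and the second identity in~\eqref{eq:balance} give
\begin{equation}\label{eq:duhamel}
 f_{n+1}(z)=\int_0^\infty e^{-\int_0^t(\gamma+\alpha^*)(\Phi_{-u}z)\dd u}\,
 (\gamma g_0+\mathcal J^*f_n)(\Phi_{-t}z)\dd t.
\end{equation}
If \(g_0=1\), induction gives \(f_n\le1\). The expected number of jumps before \(\tau\) is then at most \(\gamma^{-1}\int\alpha\dd\pi<\infty\). Since \(\tau\) is independent and unbounded, the process does not explode.

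For any initial density, \(g=\lim_nf_n\) is therefore the density of \(\mu\). The map \(g_0\mapsto g\) is linear, positive, and mass preserving. It sends \(1\) to a probability density bounded by \(1\), hence to \(1\).

\emph{Dissipation.} Suppose first that \(g_0\) is bounded above and away from zero. Then so is \(g\). By the limit of~\eqref{eq:duhamel}, \(g\) is locally absolutely continuous along almost every flow line, with derivative
\[
 \dot g=\gamma(g_0-g)+\mathcal J^*g-\alpha^*g.
\]
Let \(\phi(s)=s\log s\). The function \(\phi(g)\pi\) is Lebesgue integrable, and so is its derivative along the flow,
\[
 \bigl[\phi'(g)\dot g+(\alpha^*-\alpha)\phi(g)\bigr]\pi.
\]
Since the flow preserves volume, Fubini's theorem shows that this derivative has integral zero. Put \(\beta(s,t)=s\log(s/t)-s+t\ge0\). Using \(\pi\mathcal J=\alpha^*\pi\), we can write the resulting identity as
\[
 \iint\beta\bigl(g(z),g(z')\bigr)\mathcal J(z,\dd z')\pi(\dd z)
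 =\gamma\int\phi'(g)(g_0-g)\dd\pi.
\]
By convexity of \(\phi\), the right side is at most \(\gamma[H-\KL(\mu\|\pi)]\). On the left, discard the slides and apply Jensen's inequality in the second argument of \(\beta\). What remains is
\[
 \sum_i\int\lambda_i\,\beta(g,\Pi_ig)\dd\pi=\sum_i\int\lambda_ih_i\dd\mu.
\]
This proves~\eqref{eq:dissipation} for such \(g_0\).

In general, clip \(g_0\) to \([1/n,n]\) and normalize. These densities converge to \(g_0\) in \(L^1(\pi)\), and their entropies converge to \(H\). The corresponding densities at time \(\tau\) and their averages under \(\Pi_i\) converge in \(L^1(\pi)\), hence almost everywhere along a subsequence. Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}[Differentiating the current]\label{lem:transport}
Inequality~\eqref{eq:virial} holds.
\end{lemma}

\begin{proof}
Let \(\chi\) be smooth and convex with bounded gradient and Hessian. The paths \(Y_t,V_t\) are continuous and piecewise polynomial, and \(V_0\) is centered and independent of \(Y_0\). Differentiating \(V_t\cdot(Y_t-\nabla\chi(Y_t))\) and using~\eqref{eq:occupation} gives
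\begin{equation}\label{eq:smooth-virial}
 \int(\gamma v+\nabla U(x))\cdot(y-\nabla\chi(y))\dd\mu
 =\int|v|^2\dd\mu-\int v\cdot\nabla^2\chi(y)\,v\dd\mu.
\end{equation}
All terms are integrable, because the laws of \(Z_0\) and \(Z_\tau\) have finite second moments.

Write \(T=\nabla\varphi\) with \(\varphi\) convex. For large \(R\), the function
\[
 \varphi_R(y)=\inf_{y'}\bigl\{\varphi(y')+R|y-y'|\bigr\}
\]
is finite, convex, and \(R\)-Lipschitz. It equals \(\varphi\) on \(\{|T|\le R\}\). The gradients and Alexandrov Hessians of the two functions therefore agree almost everywhere on that set. In particular, \(|\nabla\varphi_R|\le|T|\) holds \(\mu_y\)-almost everywhere.

Apply~\eqref{eq:smooth-virial} to mollifications of \(\varphi_R\). Their gradients converge boundedly almost everywhere. Their Hessians are positive semidefinite and converge almost everywhere to the Alexandrov Hessian of \(\varphi_R\). Since \(\mu_y\) is absolutely continuous, Fatou's lemma gives
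\[
 \int(\gamma v+\nabla U)\cdot(y-\nabla\varphi_R)\dd\mu
 \le\int|v|^2\dd\mu-\int_{\{|T|\le R\}}v\cdot Jv\dd\mu.
\]
Let \(R\to\infty\). Dominated convergence applies on the left because \(T\in L^2(\mu_y)\), and monotone convergence applies on the right. This shows that \(v\cdot Jv\) is integrable and proves~\eqref{eq:virial}.
\end{proof}

\end{document}
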